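\documentclass{amsart}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmbasis}{Theorem~\ref{basis}}
\newtheorem*{corbound}{Corollary~\ref{bound}}
\newtheorem*{thmfamily}{Theorem~\ref{family}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\del}{\partial}
\newcommand{\SR}{\mathcal{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Seifert Surfaces of a Knot with Two Knotted Bands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ bound the plumbing of two annuli whose cores $J$ and $L$ are nontrivial knots other than torus and cable knots. Horn showed that every minimal genus Seifert surface for $K$ carries a symplectic basis with knot types $J$ and $L$. We give a short proof, based on the fact that $K$ represents the commutator of the generators of a free group, and we recover Horn's theorem that the first-order genus distinguishes infinitely many slice knots of genus one and Alexander polynomial one.
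\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short, elementary proof of the two main theorems of Horn's paper~\cite{Hor09} on the first-order genus $g_1$. For knots $J$ and $L$ and integers $m$ and $n$, the knot $K(J,L,m,n)$ is the boundary of a disc with two bands, one tied into $J$ with $m$ full twists and the other tied into $L$ with $n$ full twists (see Section~\ref{definitions}). Write $\SR$ for the class of knots that are not trivial, not torus knots, and not cable knots. We first prove Theorem 4.11 and Corollary 4.12 of~\cite{Hor09}.

\begin{thmbasis}
Let $J,L\in\SR$ and $m,n\in\Z$. On every minimal genus Seifert surface for $K(J,L,m,n)$ there is a symplectic basis $(\alpha,\beta)$ with $\alpha$ of knot type $J$ and $\beta$ of knot type $L$.
\end{thmbasis}

\begin{corbound}
If $J,L\in\SR$, then $g_1(K(J,L,m,n))\geq g(J)+g(L)$ for all $m$ and $n$.
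\end{corbound}

From these we deduce Theorem 3.4 of~\cite{Hor09}. Horn proved it separately, by computing $g_1$ for Whitehead doubles with the help of Whitten's uniqueness theorem~\cite{Whi73}. We will not need that computation.

\begin{thmfamily}
There are infinitely many smoothly slice knots of genus one and Alexander polynomial one whose first-order genera are pairwise distinct.
\end{thmfamily}

Horn's proof of Theorem~\ref{basis} has three stages. The first shows that $K=K(J,L,m,n)$ is a satellite of $J$ and of $L$. It treats twisted and untwisted bands separately, and uses Dehn's lemma and a genus bound coming from the multivariable Alexander polynomial. The second moves a Seifert surface into one companion solid torus. It has three cases, according to the slope of the intersection curves, and two of them are referred to~\cite{Whi73}. The third proves that two parallel copies of $J$ span a unique annulus, and uses this to find the basis.

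We keep the plan, due to Whitten and Horn, of moving the surface off the companion tori, as well as Horn's idea of intersecting it with a meridian disc. Two observations remove most of the work. First, we use both companion solid tori at once. Their intersection has free fundamental group $\langle a,b\rangle$, and $K$ represents $[a,b]$, just as in the familiar description of the Borromean rings. This one fact settles the first stage and rules out two of the three cases in the second. Next, once the surface misses both tori, each basis curve can be written down as an arc of $K$ together with an arc in a meridian disc. Its knot type is then visible, and the third stage is not needed. Apart from elementary facts about curves and surfaces, the proof of Theorem~\ref{basis} quotes only Alexander's theorems on spheres and tori in $S^3$.

Kobayashi~\cite{Kob89} and Kakimizu~\cite{Kak05} used sutured manifolds to study the finer problem of classifying the Seifert surfaces of a plumbing up to isotopy, which we do not address. Merz and Santoro~\cite[Lemma 3.3]{MS26} recently derived uniqueness of the spanning annulus from the JSJ decomposition.

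\section{Definitions}\label{definitions}

Curves and surfaces in $S^3$ are piecewise linear. A \textbf{symplectic basis} for a genus one Seifert surface $S$ is a pair of simple closed curves in the interior of $S$ that meet transversely in a single point. Such a pair is a basis of $H_1(S)$. A simple closed curve $x$ in the interior of $S$ has linking number zero with $K=\del S$, so it bounds an embedded orientable surface in $S^3-K$. Let $g(x;K)$ be the least genus of such a surface, and note that $g(x;K)\geq g(x)$. We need Horn's invariant only in genus one.

\begin{defn}[\cite{Hor09}]
The \textbf{first-order genus} $g_1(K)$ of a genus one knot $K$ is the least value of $g(x;K)+g(y;K)$, where $(x,y)$ ranges over the symplectic bases of all genus one Seifert surfaces for $K$.
\end{defn}

Alexander~\cite{Ale24} proved that a sphere in $S^3$ bounds a ball on each side, and that a torus in $S^3$ bounds a solid torus on at least one side. A \textbf{longitude} of a solid torus $V\subset S^3$ will mean any simple closed curve on $\del V$ with winding number $\pm1$ in $V$. A longitude is isotopic to the core of $V$. Two disjoint longitudes cut $\del V$ into two annuli, and these are parallel through $V$. A simple closed curve on $\del V$ that is not a longitude is a trivial knot, a torus knot, or a cable knot. Thus \emph{a curve on $\del V$ whose knot type lies in $\SR$ is a longitude}.

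\begin{defn}
Attach two bands with alternating feet to a disc, as in Figure~\ref{surface}. Tie the first band into $J$ with framing $m$ inside a ball $B_J$, and tie the second into $L$ with framing $n$ inside a disjoint ball $B_L$. The resulting genus one surface $F$ is a plumbing of two annuli with cores $J$ and $L$. Its boundary is the knot $K=K(J,L,m,n)$.
\end{defn}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=.75, band/.style={double=black!12,double distance=7pt}]
\draw[fill=black!12] (0,0) rectangle (8,.7);
\draw[band] (3,.68)--(3,3) arc (180:0:2 and 1.2) --(7,.68);
\draw[band] (1,.68)--(1,3) arc (180:0:2 and 1.2) --(5,.68);
\node[draw,fill=white] at (1,1.9) {\small $J,m$};
\node[draw,fill=white] at (7,1.9) {\small $L,n$};
\draw[dashed] (1,1.9) circle (1);
\draw[dashed] (7,1.9) circle (1);
\node at (-.5,1.9) {$B_J$};
\node at (8.5,1.9) {$B_L$};
\node at (4,.35) {$F$};
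\end{tikzpicture}
\end{center}
\caption{The surface $F$ bounded by $K(J,L,m,n)$}
\label{surface}
\end{figure}

The core of the first band meets $B_J$ in a knotted arc. Let $H_J=D^2\times[-1,1]$ be a regular neighborhood of this arc in $B_J$, chosen so that $F\cap B_J=\tau\times[-1,1]$ for an arc $\tau$ in the interior of $D^2$. Put
$$X_J=\overline{B_J-H_J},\qquad V_J=\overline{S^3-X_J},\qquad T_J=\del V_J,\qquad D_J=D^2\times\{0\}.$$
Then $V_J$ is a solid torus with core $J$ and exterior $X_J$. It contains $F$, and its meridian disc $D_J$ meets $F$ in a single arc $\tau_J$ running across the first band. Define $H_L$, $X_L$, $V_L$, $T_L$, $D_L$ and $\tau_L$ in the same way.

\section{Seifert Surfaces and the First-order Genus}\label{surfaces}

\subsection{The Companion Tori of $K(J,L,m,n)$}

Let $W=V_J\cap V_L$, and let $T=\del W=T_J\cup T_L$. The manifold $W$ is obtained from $\overline{S^3-B_J-B_L}\cong S^2\times I$ by attaching the 1-handles $H_J$ and $H_L$. Hence $\pi_1(W)$ is free on two generators $a$ and $b$. To read off the conjugacy class of a loop, we record $a^{\pm1}$ each time it crosses $D_J$ and $b^{\pm1}$ each time it crosses $D_L$. Since the feet of the bands alternate, we may choose the signs so that
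\begin{equation}\label{commutator}
K\ \text{ represents }\ [a,b]=aba^{-1}b^{-1}\neq 1.
\end{equation}
A loop on $T_J$ misses $D_L$, so it represents $a^p$, where $p$ is its winding number in $V_J$. Likewise, a loop on $T_L$ represents a power of $b$.

\begin{lem}\label{incompressible}
If $J$ and $L$ are nontrivial, then $T$ is incompressible in $S^3-K$, and $g(K)=1$.
\end{lem}
\begin{proof}
The exteriors $X_J$ and $X_L$ of nontrivial knots have incompressible boundary, so a compressing disc $D$ for $T$ would lie in $W-K$. Say $\del D\subset T_J$. Cutting $V_J$ along $D$ leaves a ball, so the union $B$ of $X_J$ with a thin neighborhood of $D$ is also a ball. It lies in the interior of $V_L$ and misses $K$. Now $K$ has winding number zero in $V_L$, so it is null-homotopic in $V_L$, and hence in $V_L-B\subset W$. This contradicts~\eqref{commutator}.

The complement of the unknot contains no incompressible tori, so $K$ is nontrivial. Since $K$ bounds $F$, it has genus one.
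\end{proof}

The next lemma is a case of the classical description of annuli in knot exteriors (cf.~\cite[15.26]{BZ85}). We include the proof.

\begin{lem}\label{annulus}
Let $J\in\SR$, and let $A$ be an annulus properly embedded in $X_J$ whose boundary curves are longitudes of $V_J$. Then $A$ is parallel in $X_J$ to an annulus in $T_J$.
\end{lem}
\begin{proof}
The curves $\del A$ cut $T_J$ into annuli $A_1$ and $A_2$, and $A$ cuts $X_J$ into pieces $Y_1$ and $Y_2$ with $\del Y_i=A\cup A_i$. The two sides of the torus $A\cup A_1$ are $Y_1$ and $Y_2\cup V_J$. The latter is homeomorphic to $Y_2$, because $A_1$ and $A_2$ are parallel through $V_J$. By Alexander's theorem, some $Y_i$ is a solid torus. The curves $\del A$ have knot type $J\in\SR$, so they are longitudes of $Y_i$, and $A$ is parallel to $A_i$ through $Y_i$.
\end{proof}

\begin{prop}\label{movein}
If $J,L\in\SR$, then every genus one Seifert surface $S$ for $K$ can be moved into the interior of $W$ by an ambient isotopy fixing $K$.
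\end{prop}
\begin{proof}
Isotope $S$, fixing $K$, to meet $T$ transversely in as few curves as possible, and suppose that $S\cap T\neq\emptyset$. By Lemma~\ref{incompressible}, $S$ has minimal genus, and both $S$ and $T$ are incompressible. As $S^3-K$ is irreducible, the usual innermost disc argument shows that no curve of $S\cap T$ bounds a disc in $S$ or in $T$.

Cut $S$ along $S\cap T$, and let $P\subset W$ be the piece containing $K$. If some curve of $S\cap T$ were parallel to $K$ in $S$, then $P$ would be an annulus, and $[a,b]$ would be conjugate to a power of $a$ or of $b$, which it is not. So the curves are all nonseparating in the once-punctured torus $S$, and hence mutually parallel. Thus $P$ is a pair of pants, and every other piece is an annulus.

The pair of pants gives an equation
$$[a,b]=(uc^pu^{-1})(vd^qv^{-1}),\qquad c,d\in\{a,b\},\quad u,v\in\pi_1(W),$$
where $c^p$ and $d^q$ are represented by the two curves of $\del P-K$. The exponents are not both zero, so by symmetry we may assume that $p\neq0$ and $c=a$. Abelianizing, we find $d^q=a^{-p}$. Therefore $a$ and $b$ commute in the free product $\langle a,b\mid a^p\rangle=(\Z/p\Z)*\Z$, and this forces $p=\pm1$.

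We have shown that $S\cap T_J$ contains a longitude of $V_J$. Its curves are disjoint and essential on $T_J$, so all of them are longitudes. Take a component $A$ of $S\cap X_J$. It is an annulus, and by Lemma~\ref{annulus} it is parallel to an annulus in $T_J$ through a region $Y\subset X_J$. Push $Y$, together with every part of $S$ that it contains, across $T_J$ into $W$. This isotopy is supported away from $K$ and $T_L$. It removes the curves $\del A$ from $S\cap T$ and creates no new ones, contradicting minimality.
\end{proof}

\subsection{Symplectic Bases for $K(J,L,m,n)$}

\begin{thm}\label{basis}
Let $J,L\in\SR$ and $m,n\in\Z$. On every minimal genus Seifert surface for $K(J,L,m,n)$ there is a symplectic basis $(\alpha,\beta)$ with $\alpha$ of knot type $J$ and $\beta$ of knot type $L$.
\end{thm}
\begin{proof}
By Lemma~\ref{incompressible}, such a surface $S$ has genus one. By Proposition~\ref{movein}, we may assume that $S$ lies in the interior of $W$ and is transverse to $D_J$ and $D_L$. Then $S$ misses $\del D_L$, so $S\cap D_L$ is a compact 1-manifold whose boundary is the pair of points $K\cap D_L=\del\tau_L$. It therefore has exactly one arc component $\sigma_L$. (Its closed components play no role.) Let $k_L$ be one of the two arcs into which $\del\tau_L$ divides $K$. Define $\sigma_J$ and $k_J$ in the same way, and set
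$$\alpha=k_L\cup\sigma_L,\qquad \beta=k_J\cup\sigma_J.$$

Any two arcs in the interior of a disc with the same endpoints are isotopic rel endpoints. Since $k_L$ meets $D_L$ only in its endpoints, $\alpha$ is isotopic in $W$ to $k_L\cup\tau_L$. This last curve is a boundary component of the annulus obtained by cutting $F$ along $\tau_L$, whose core is $J$. Hence $\alpha$ has knot type $J$. In the same way, $\beta$ has knot type $L$.

The arcs $\sigma_J$ and $\sigma_L$ are disjoint and their endpoints alternate along $K$, so $k_J$ contains exactly one endpoint $z$ of $\sigma_L$. Choose a collar $K\times[0,3]$ of $K=K\times\{0\}$ in $S$ in which both arcs are vertical. Push $k_L$ to level $1$ and $k_J$ to level $2$, shortening $\sigma_L$ and $\sigma_J$ accordingly. Now $\alpha$ and $\beta$ meet only at $(z,2)$, where they cross.
\end{proof}

The passage to the first-order genus follows~\cite{Hor09}. It uses Schubert's inequality~\cite{Sch53}: a knot with winding number $w$ in a solid torus with core $C$ has genus at least $|w|\,g(C)$.

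\begin{cor}\label{bound}
If $J,L\in\SR$, then $g_1(K(J,L,m,n))\geq g(J)+g(L)$ for all $m$ and $n$.
\end{cor}
\begin{proof}
Let $(x,y)$ be a symplectic basis of a genus one Seifert surface $S$, which we may assume lies in $W$. The curves $\alpha$ and $\beta$ constructed above are isotopic in $W$ to the cores of the two annuli of $F$, so they represent $a^{\pm1}$ and $b^{\pm1}$. Hence $H_1(S)\to H_1(W)$ is onto, and the matrix of winding numbers of $x$ and $y$ in $V_J$ and $V_L$ has determinant $\pm1$. After exchanging $x$ and $y$ if necessary, $x$ has nonzero winding number in $V_J$, and $y$ has nonzero winding number in $V_L$. Therefore $g(x;K)+g(y;K)\geq g(x)+g(y)\geq g(J)+g(L)$.
\end{proof}

\section{Examples}\label{examples}

\begin{thm}\label{family}
There are infinitely many smoothly slice knots of genus one and Alexander polynomial one whose first-order genera are pairwise distinct.
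\end{thm}
\begin{proof}
For $i\geq1$, let $J_i$ be the connected sum of $i$ square knots. It is smoothly slice and has genus $2i$. It lies in $\SR$, because torus knots and cable knots are prime~\cite{Sch53}. Let $K_i=K(J_i,J_i,0,0)$, which has genus one by Lemma~\ref{incompressible}.

With the cores suitably ordered and oriented, $F$ has Seifert matrix $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, so $\Delta_{K_i}(t)=1$. The band move along $\tau_L$ turns $K_i$ into two parallel copies of $J_i$ with linking number zero. These bound disjoint parallel copies of a smooth slice disc for $J_i$, so $K_i$ is smoothly slice. Finally, $g_1(K_i)\geq4i$ by Corollary~\ref{bound}, so the integers $g_1(K_i)$ increase strictly along a subsequence.
\end{proof}

The introduction of~\cite{Hor09} states Theorem~\ref{basis} for nontrivial, noncable knots, and the body of that paper makes explicit that torus knots are excluded too. The following example, which is not used above, shows that they must be. It exchanges one annulus in a torus for the complementary one; Banks~\cite{Ban11} uses a similar replacement for a twisted double of the trefoil.

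\begin{exam}
Let $J$ be the $(5,7)$ curve on an unknotted torus $\Sigma$, and let $L$ be the figure-eight knot. Build $F$ from an annular neighborhood $A$ of $J$ in $\Sigma$ by plumbing on a band tied into $L$, lying on one side of $\Sigma$ close to a spanning arc of $A$. Replacing $A$ by $\overline{\Sigma-A}$ gives another genus one Seifert surface $S\subset V_L$ for $\del F$.

Let $x$ be a nonseparating simple closed curve on $S$, with winding number $w$ in $V_L$. If $w=0$, then $x$ has knot type $J$. If $|w|\geq2$, then $g(x)\geq2$ by Schubert's inequality. If $|w|=1$, then $x$ can be isotoped in $S$ to run over the band once, so it is the connected sum of $L$ with an $(r,s)$ curve on $\Sigma$ that meets $J$ once. The equation $5s-7r=\pm1$ forces $|r|,|s|\geq2$, so again $g(x)\geq2$. Thus no curve in a symplectic basis of $S$ has knot type $L$.
\end{exam}

\end{document}
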